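\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\aD}{\overline{\rm D3}}

\begin{document}

\begin{center}
{\LARGE Counting Metastable D3-brane Vacua\\[4pt] in Stabilized Compactifications}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The nonperturbative effects that fix the K\"ahler moduli of a type IIB flux
compactification also exert forces on mobile D3-branes. Working in the standard
four-dimensional effective theory, we study the resulting vacua on a compact
Calabi-Yau orientifold with any number of K\"ahler moduli, before and after
uplifting by an antibrane. For small flux superpotential, the supersymmetric
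brane positions are the critical points of a K\"ahler potential for the
Ricci-flat metric that has logarithmic poles on the wrapped divisors. After
uplifting to zero vacuum energy, a generic such position is stable if and only
if it is a saddle of Morse index three. We then prove that stable positions
always exist, even if the critical points are degenerate. For rigid divisors
that meet transversally there are at least $b=2h^{2,1}_-+2$ of them, so that $N$
D3-branes have at least $\binom{N+b-1}{N}$ supersymmetric anti-de Sitter vacua,
and at least as many metastable de Sitter vacua after uplifting.
\end{abstract}

\tableofcontents

\section{Introduction}

Mobile D3-branes are a common ingredient of type IIB flux compactifications
\cite{GKP}. They are required whenever the other sources fail to saturate the
D3-brane tadpole, and they are produced when antibranes annihilate against
flux. Each one brings six scalars that the fluxes leave massless. In the
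scenario of Kachru, Kallosh, Linde and Trivedi (KKLT) \cite{KKLT}, these scalars
get a potential from the nonperturbative superpotential, whose prefactors
depend on the brane positions \cite{Ganor,BHK,Baumann}. A compactification with
D3-branes is stabilized only if this potential has a minimum after uplifting.

The supersymmetric vacua were characterized by DeWolfe, McAllister, Shiu and
Underwood \cite{DMSU} for one brane and one K\"ahler modulus. They showed that
the brane sits at a stationary point of a real function $\cV$, and solved this
condition for several D7-brane embeddings in the deformed conifold. For a
compact space they argued, by counting equations, that solutions are generically
isolated. Nonsupersymmetric anti-de Sitter vacua at the tip of the conifold were
found in \cite{BrownDeWolfe}, and the uplifted potential in the throat has been
much studied for inflation \cite{KKLMMT,Burgess,Explicit,Pajer}. These analyses
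use a single K\"ahler modulus and an explicit noncompact metric. Explicit KKLT
constructions, on the other hand, have tens to hundreds of K\"ahler moduli
\cite{SmallCC,Candidate,Million}, and their metrics are not known in closed
form. To our knowledge it has not been established that a D3-brane in such a
space has any vacuum at all.

In this paper we show that it does, and that the number of vacua is bounded
below by topology. We first extend the condition of \cite{DMSU} to any number of
moduli and branes, using the K\"ahler potential of Martucci \cite{Martucci}. The
function $\cV$ then has logarithmic poles that can be of both signs, so it need
not have a minimum or a maximum. We next compute the spectrum after uplifting,
and find that minima of $\cV$ are in any case generically unstable. The stable
positions are the saddles with three descending directions. Such saddles are
forced to exist by the three-cycles of the compactification, and this gives our
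main result, stated precisely in \S\ref{MainSec}: \emph{for rigid, transverse
divisors and sufficiently small flux superpotential, each D3-brane has at least
$2h^{2,1}_-+2$ inequivalent metastable positions after uplifting to de Sitter
space.} This is the number of three-cycles that can carry flux. The proof needs
no knowledge of the metric, and it allows continuous families of critical points
like those found in \cite{DMSU}.

Several of our tools come from earlier work. The Hessian of the supergravity
K\"ahler function was related to stability after uplifting in
\cite{AHS,SousaOrtiz}. For the separable K\"ahler functions emphasized there,
the minima are the most robust critical points, in contrast to what we find for
an antibrane. The mass splitting responsible for our instability is the $B$-term
familiar from sequestered supersymmetry breaking \cite{RS}. Morse theory for the
norm of a holomorphic section goes back to proofs of the Lefschetz theorem
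\cite{Bott,AF}. It appears in the study of flux vacua in \cite{DSZ}, and poles
of both signs were treated for flat connections in \cite{Silvotti}.

We recall the effective theory and state our assumptions in \S\ref{ReviewSec}.
The supersymmetric vacuum conditions are derived in \S\ref{SUSYSec}, and the
uplifted potential and its spectrum in \S\ref{UpliftSec}. In \S\ref{CountSec} we
count vacua, and in \S\ref{ExampleSec} we work out a torus and the deformed
conifold. Section \ref{ConclusionSec} contains our conclusions. The two
topological arguments are given in the appendices.

\section{Review of the effective theory}
\label{ReviewSec}

Let $X$ be a smooth Calabi-Yau threefold with $b_1(X)=0$, and let $\sigma$ be a
holomorphic involution of O3/O7 type, $\sigma^*\Omega=-\Omega$, with
$h^{1,1}_-=0$. We treat the complex structure, the dilaton and the seven-brane
moduli as fixed. The remaining fields are the K\"ahler moduli $\rho_a$,
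$a=1,\ldots,h^{1,1}$, and the positions $Y_I\in X$ of $N$ D3-branes.
Configurations that differ by a permutation of the branes, or by
$Y_I\to\sigma Y_I$, are equivalent. We set $M_p=1$.

\subsection{Superpotential}

The nonperturbative effects live on $\sigma$-invariant divisors $D_a=\{f_a=0\}$
whose classes form a basis of $H^2(X,\RR)$. The superpotential is
\cite{KKLT,Ganor,BHK,Baumann}
\begin{equation}
W=W_0+\sum_a A_a\,e^{-T_a}\,,\qquad
T_a\equiv\frac{1}{n_a}\Big(2\pi\rho_a-\sum_{I}\log f_a(Y_I)\Big)\,.
\label{W}
\end{equation}
Here $A_a\neq0$, we choose $W_0>0$, and $n_a$ is a dual Coxeter number, or $1$
for an instanton. Orientifold factors of two can be absorbed in the $n_a$, of
which we use only positivity. We write
\begin{equation}
D\equiv\bigcup_a D_a\,,\qquad M\equiv X\setminus D\,.
\end{equation}
When all the branes lie in $M$, the fields $(T_a,Y_I)$ are local holomorphic
coordinates, and in these coordinates $W$ does not depend on the $Y_I$.

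\subsection{K\"ahler potential}

The K\"ahler potential is $K=-3\log U$, where $U$ is the suitably normalized
warped volume. It is determined implicitly by the relation between
$x_a\equiv T_a+\bar T_a$ and the warped volume of $D_a$. Equation (5.27) of
\cite{Martucci} gives this relation as
\begin{equation}
x_a=U\,\nu_a(J)+\eta_a(J)+\sum_I G_a(Y_I;J)\,,
\label{Implicit}
\end{equation}
to be solved for $U$ and for a Ricci-flat K\"ahler form $J$ of fixed total
volume. Here
\begin{equation}
\nu_a=\frac{2\pi}{n_a}\,\frac{\int_{D_a}J^2}{\int_X J^3}\,,\qquad
G_a=-\frac{1}{n_a}\log\|f_a\|^2\,.
\end{equation}
The hermitian norm is the one for which
$i\partial\bar\partial G_a=2\pi\omega_a/n_a$ on $M$, where $\omega_a$ is the
harmonic form dual to $D_a$. The functions $\eta_a$ describe the warping due to
fluxes and fixed sources. We take them to be finite and smooth, and otherwise
arbitrary. For one modulus, (\ref{Implicit}) gives the K\"ahler potential of
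\cite{DG}, which was used in \cite{DMSU}.

Expand $J=\sum_a t^a\omega_a$ and define the weights $w_a\equiv n_at^a/2\pi$.
Since $\int J^3$ is held fixed,
\begin{equation}
\sum_a w_a\,\nu_a=1\,,\qquad \sum_a w_a\,d\nu_a=0\,.
\label{Euler}
\end{equation}

\subsection{Uplifting, and our assumptions}

An $\aD$-brane at the bottom of a warped throat contributes an energy
proportional to $e^{2K/3}$ \cite{KKLMMT,CFNO}. The full potential is
\begin{equation}
V=e^K\big(K^{A\bar B}D_AW\,\overline{D_BW}-3|W|^2\big)+\frac{E}{U^2}\,,
\label{V}
\end{equation}
with a constant $E\geq0$. As usual, the Coulomb attraction between branes and
antibrane is omitted, being of higher order in the warp factor at the tip. All
our results are statements about (\ref{V}), with $W_0$ and $E$ treated as
parameters and the other data held fixed. We call a vacuum \emph{metastable} if
it minimizes $V$ on a compact region of field space and $V$ is strictly larger
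on the boundary of that region.

We make two assumptions about the geometry.
\begin{itemize}
\item[(i)] There is a K\"ahler class $J_*$ at which all the $\nu_a$ are equal
and no $w_a$ vanishes.
\item[(ii)] The divisors $D_a$ are smooth and meet transversally, so that $D$
has simple normal crossings.
\end{itemize}
The first is the usual requirement that the KKLT point, where all the terms
$e^{-T_a}$ are comparable, lie inside the K\"ahler cone \cite{SmallCC}. It makes
no reference to D3-branes, and it is automatic for one modulus. The weights may
have either sign. We choose the fixed total volume so that $\nu_a(J_*)=1$, and
from now on $w_a$ means $w_a(J_*)$. The second assumption is used only for the
counting in \S\ref{CountSec}.

\section{Supersymmetric vacua with many K\"ahler moduli}
\label{SUSYSec}

In this section we find the exact F-term conditions, and then show that for
small $W_0$ they are governed by a single function on $M$.

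\subsection{F-term conditions}

Regard $U$ as a function of $(x,Y)$, and write $U_a=\partial U/\partial x_a$.
Moving a brane at fixed $U$ and $J$ changes $x_a$ by $dG_a$, so
$\partial_{Y_I}U|_x=-\sum_aU_a\,\partial G_a(Y_I;J)$. The condition $D_{T_a}W=0$
forces $W\neq0$, and $D_{Y_I}W=W\partial_{Y_I}K$. The supersymmetric vacua are
therefore the solutions of
\begin{equation}
A_ae^{-T_a}=-\frac{3U_a}{U}\,W\,,\qquad
\sum_aU_a\,d_YG_a(Y_I;J)=0\,.
\label{Fterms}
\end{equation}
These equations couple the branes to one another through $U_a$ and $J$.

\subsection{Expansion for small $W_0$}
\label{ExpandSec}

Define a large parameter $L$ and holomorphic coordinates $q_a$ by
\begin{equation}
W_0=\frac{L}{3}\,e^{-L/2}\,,\qquad A_ae^{-T_a}=-e^{-L/2}q_a\,.
\end{equation}
Then
\begin{equation}
W=W_0\Big(1-\frac3L\sum_aq_a\Big)\,,\qquad
\xi_a\equiv\frac{x_a}{L}=1-\frac1L\log\Big|\frac{q_a}{A_a}\Big|^2\,.
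\label{xi}
\end{equation}
We let $q$ range over a small ball around $w=(w_a)$, and the $Y_I$ over a
compact subset of $M$. Every function below is smooth in the fields and in
$1/L$, including at $1/L=0$. Error estimates are therefore uniform, and may be
differentiated with respect to the fields.

In terms of $\cU\equiv U/L$, equation (\ref{Implicit}) reads
$\xi_a=\cU\nu_a+L^{-1}(\eta_a+\sum_IG_a)$. Up to constant factors, the map
$(\cU,J)\mapsto\cU\nu_a$ sends the class $\sqrt{\cU}J$ to its square, and so is
locally invertible by the hard Lefschetz theorem. Hence $\cU$ is a smooth
function of $(\xi,Y,1/L)$ near $\xi_a=1$ and $1/L=0$. Write $u(\xi)$ for its
value at $1/L=0$. Then $-3\log u$ is the ordinary unwarped K\"ahler potential,
whose Hessian is positive definite.

Linearizing about $\cU=1$, $J=J_*$ and contracting with $w_a$, we see from
(\ref{Euler}) that the variation of $J$ drops out. With (\ref{xi}) this gives
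\begin{equation}
\cU=e^{-\Lambda/L}\,,\qquad
\Lambda=\sum_aw_a\log|q_a|^2+\sum_I\cV(Y_I)+c_0+O(1/L)\,,
\label{Lambda}
\end{equation}
where $c_0$ is a constant and
\begin{equation}
\cV\equiv\sum_aw_aG_a(\,\cdot\,;J_*)
=-\frac{1}{2\pi}\sum_at^a\log\|f_a\|^2\,,
\qquad i\partial\bar\partial\cV=J_*\ \ \hbox{on}\ M\,.
\label{cV}
\end{equation}
Thus $\cV$ is a globally defined, $\sigma$-invariant K\"ahler potential for the
Ricci-flat metric $g_{i\bar\jmath}=\cV_{i\bar\jmath}$ on $M$. For one modulus it
is the function $\zeta+\bar\zeta+2\pi k/3n$ of \cite{DMSU}, where
$\zeta=-n^{-1}\log f$ and $k$ is the geometric K\"ahler potential.

Let $m_0^2\equiv W_0^2/L^3$, which is the squared gravitino mass at leading
order. Then
\begin{align}
K+\log|W|^2&=\log m_0^2+\frac{3}{L}\,\Gamma\,,\nonumber\\
\Gamma&=\sum_a\big(w_a\log|q_a|^2-q_a-\bar q_a\big)+\sum_I\cV(Y_I)+c_0+O(1/L)\,.
\label{Gamma}
\end{align}
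The solutions of (\ref{Fterms}) are the critical points of $\Gamma$. At $1/L=0$
the dependence on $q$ has a nondegenerate critical point at $q=w$, so the
implicit function theorem solves $\partial_q\Gamma=0$ as $q=w+O(1/L)$.
Substituting this solution and dropping a constant leaves a function
\begin{equation}
\widetilde\cV(Y_1,\ldots,Y_N)=\sum_I\cV(Y_I)+O(1/L)\,,
\label{Vtilde}
\end{equation}
whose critical points are exact supersymmetric vacua. At leading order the
branes decouple, and \emph{each brane sits at a critical point of $\cV$.}

\subsection{Local form of $\cV$}

At a critical point of $\cV$, choose coordinates with
$\cV_{i\bar\jmath}=\delta_{ij}$. By Takagi's factorization, a unitary rotation
makes the symmetric matrix $\cV_{ij}$ diagonal, with entries $\lambda_i\geq0$.
Writing $z_i=\alpha_i+i\beta_i$, we have
\begin{equation}
\cV=c+\sum_{i=1}^3\big[(1+\lambda_i)\alpha_i^2+(1-\lambda_i)\beta_i^2\big]
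+O(|z|^3)\,.
\label{Normal}
\end{equation}
The Morse index is the number of $\lambda_i$ that exceed one. It is at most
three, as in \cite{Bott,AF}.

\section{D3-brane potential after uplifting}
\label{UpliftSec}

We will find that the potential for each brane is proportional to
\begin{equation}
P_\kappa\equiv|\partial\cV|^2-\kappa\,\cV\,,\qquad
|\partial\cV|^2\equiv g^{i\bar\jmath}\,\cV_i\cV_{\bar\jmath}\,,
\end{equation}
where $\kappa$ depends on the vacuum energy. Every critical point of $\cV$ is a
critical point of $P_\kappa$, and (\ref{Normal}) gives
\begin{equation}
P_\kappa=-\kappa c+\sum_i\big[(1+\lambda_i)(1+\lambda_i-\kappa)\alpha_i^2
+(1-\lambda_i)(1-\lambda_i-\kappa)\beta_i^2\big]+O(|z|^3)\,.
\label{PNormal}
\end{equation}
We begin with one modulus, where no expansion in $1/L$ is needed.

\subsection{One K\"ahler modulus}
\label{OneSec}

Here $U=x-\Sigma$ with $\Sigma\equiv\sum_I\cV(Y_I)$, after absorbing the
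constant $\eta$ in $T$. The field space metric is
$3U^{-2}|dT-\partial\Sigma|^2+3U^{-1}\sum_Ig_{i\bar\jmath}\,dY_I^id\bar
Y_I^{\bar\jmath}$. Setting $Ae^{-T}=Be^{i\vartheta}$, one obtains the familiar
potential \cite{Burgess,Explicit} in the form
\begin{equation}
V=\frac{(U+S+6)B^2+6W_0B\cos\vartheta+3E}{3U^2}\,,\qquad
S\equiv\sum_I|\partial\cV(Y_I)|^2\,.
\end{equation}
At fixed $T$ the branes enter only through $S$ and $\Sigma$, with
\begin{equation}
\frac{\partial V}{\partial S}=\frac{B^2}{3U^2}\,,\qquad
\frac{\partial V}{\partial\Sigma}=-\frac{B^2}{3U^2}\,\kappa\,,\qquad
\kappa=1-\frac{6UV}{B^2}\,.
\end{equation}
Put each brane at a critical point of $\cV$, and let $T$ extremize $V$. Both $S$
and $\Sigma$ are stationary, so this is a critical point of $V$. Neither the
Hessian nor the metric mixes $T$ with the branes there. Using (\ref{PNormal}),
the six squared masses of each brane are exactly
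\begin{equation}
m^2_{i\pm}=(1\pm\lambda_i)\Big(\frac23V\pm\lambda_i\,\hat m^2\Big)\,,\qquad
\hat m^2\equiv\frac{B^2}{9U}\,.
\label{ExactMass}
\end{equation}
For $\lambda_i=0$ this is the conformal mass $2H^2$ of \cite{KKLMMT}.

Minkowski vacua have $\vartheta=\pi$ and $V=\partial_xV=0$, that is,
\begin{equation}
3W_0=(U+5)B\,,\qquad 3E=(U+4)B^2\,,\qquad B=|A|\,e^{-(U+\Sigma)/2}\,.
\end{equation}
These equations determine $U>0$ and $E$ whenever $3W_0<5|A|e^{-\Sigma/2}$. The
K\"ahler modulus is stable, since $\partial_\vartheta^2V>0$ and
$\partial_x^2V=(U+3)B^2/6U^2$. Moreover $|W|=(U+2)B/3$, and so
\begin{equation}
m^2_{i\pm}=\lambda_i(\lambda_i\pm1)\Big(\frac{U}{U+2}\Big)^2m_{3/2}^2\,.
\end{equation}
At any volume, all the squared masses are positive if and only if every
$\lambda_i>1$. In that case a small increase of $E$ gives a de Sitter minimum.

\subsection{Many K\"ahler moduli}
\label{ManySec}

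We return to the general case, and measure the uplift by
\begin{equation}
r\equiv\frac{E}{3L^2m_0^2}\,,
\end{equation}
which we keep bounded as $L\to\infty$. The field space metric is
$3L^{-1}\Gamma_{A\bar B}$. The leading term of (\ref{Gamma}) is pluriharmonic in
$q$ and does not mix $q$ with $Y$, so in $(q,Y)$ blocks
\begin{equation}
\Gamma_{A\bar B}=\begin{pmatrix}\gamma/L&\chi/L\\
\chi^\dagger/L&g+O(1/L)\end{pmatrix}\,,\qquad
\gamma_{a\bar b}=\frac{C_{ab}}{q_a\bar q_b}+O(1/L)\,.
\label{Blocks}
\end{equation}
Here $\chi$ is smooth, $g$ is the product metric on $M^N$, and $C_{ab}$ is the
positive definite Hessian of $-\log u$ at $\xi_a=1$. The expression for $\gamma$
follows from $\Lambda=-L\log\cU$ and (\ref{xi}). Inverting (\ref{Blocks}) in
blocks, we find that $v\equiv V/3m_0^2$ is exactly
\begin{equation}
v=e^{3\Gamma/L}\Big(\Gamma_q^\dagger\gamma^{-1}\Gamma_q
+\frac1L\,\Pi^\dagger\hat g^{-1}\Pi-1\Big)+r\,e^{2\Lambda/L}\,,
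\label{v}
\end{equation}
where $\Gamma_q$ and $\Gamma_Y$ are the holomorphic gradients,
$\Pi\equiv\Gamma_Y-\chi^\dagger\gamma^{-1}\Gamma_q$, and $\hat g=g+O(1/L)$ is
the Schur complement. In particular, $v$ is smooth at $1/L=0$.

Expand $v=v_0+v_1/L+O(1/L^2)$. The leading term,
\begin{equation}
v_0=r-1+\sum_{a,b}(C^{-1})^{ab}(q_a-w_a)(\bar q_b-w_b)\,,
\end{equation}
does not depend on the branes and is strictly convex in $q$. For large $L$ and
each $Y$, the function $v$ therefore has a unique minimum in our ball, at
$q=w+O(1/L)$. Since $v_0$ is stationary at $q=w$, we need $v_1$ only at that
point. There $\Gamma_q=O(1/L)$, so the first term in (\ref{v}) is $O(1/L^2)$,
while $\Pi=\partial\cV+O(1/L)$ for each brane. The two exponentials contribute
$-3\Gamma+2r\Lambda$. Minimizing over all the K\"ahler moduli thus leaves
\begin{equation}
v_{\rm eff}=r-1+\frac1L\Big[\sum_IP_\kappa(Y_I)+c_1\Big]+O(1/L^2)\,,
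\qquad \kappa=3-2r\,,
\label{veff}
\end{equation}
where $c_1$ does not depend on the branes.

Now choose a critical point of $\cV$ for each brane, and suppose that none of
the numbers $1\pm\lambda_i$ equals $0$ or $\kappa$. This is a nondegenerate
critical point of $\sum_IP_\kappa$, so for large $L$ it continues to a unique
nearby critical point of $V$. In units of $m_0^2$, the squared masses are the
values of $\mu$ for which the real quadratic form
\begin{equation}
\frac12v''-\frac{\mu}{L}\,\Gamma_{A\bar B}=
\begin{pmatrix}C^{-1}+O(1/L)&O(1/L)\\
O(1/L)&L^{-1}\big(\frac12P_\kappa''-\mu g\big)+O(1/L^2)\end{pmatrix}
\end{equation}
is degenerate, where the estimates hold for bounded $\mu$. Eliminating the first
block changes the second only by $O(1/L^2)$. So there are $6N$ light scalars,
with
\begin{equation}
m^2_{i\pm}=m_0^2\,\big[(1\pm\lambda_i)(2r-2\pm\lambda_i)+O(1/L)\big]\,.
\label{Mass}
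\end{equation}
Along the $q$ directions the Hessian of $v$ is positive and of order one, while
the metric is $O(1/L^2)$. The other $2h^{1,1}$ squared masses are therefore
positive and of order $L^2m_0^2$.

Equation (\ref{Mass}) agrees with (\ref{ExactMass}) for one modulus. At $r=0$ it
gives the spectrum $\lambda^2\mp\lambda-2$ of a chiral multiplet in $AdS_4$ with
fermion mass $\lambda m_0$. At $r=1$, where the vacuum energy cancels at leading
order, it gives $\lambda(\lambda\pm1)$. Leaving aside the borderline values
$\lambda_i=0,1$, we conclude that \emph{a supersymmetric vacuum is stable after
uplifting to nearly zero vacuum energy if and only if every brane sits at a
critical point of $\cV$ of Morse index three.} In particular, a minimum of $\cV$
with some $0<\lambda_i<1$ is tachyonic after uplifting.

\section{Counting the vacua}
\label{CountSec}

It remains to show that suitable critical points exist. We cannot assume that
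$\cV$ is a Morse function, because it is fixed by the Ricci-flat metric. We
therefore first find a replacement for ``index three'' that makes sense for
degenerate and non-isolated critical points.

\subsection{Peaks and ridges}
\label{RidgeSec}

By (\ref{Normal}), $\cV$ is strictly convex in $\alpha$ near any critical point.
On a small coordinate box we can thus define a smooth function of three
variables,
\begin{equation}
\psi(\beta)\equiv\min_\alpha\cV(\alpha,\beta)
=c+\sum_i(1-\lambda_i)\beta_i^2+O(|\beta|^3)\,.
\label{psi}
\end{equation}
We call the critical point a \emph{peak} if $\psi\leq c$ near $\beta=0$.
Appendix \ref{RidgeApp} shows that this does not depend on the coordinates. A
peak has all $\lambda_i\geq1$, and a nondegenerate critical point is a peak
exactly when its index is three. Let $Z_c$ be the set of critical points with
$\cV=c$. A \emph{ridge} is a nonempty, compact, $\sigma$-invariant subset of
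some $Z_c$ that is open in $Z_c$ and consists entirely of peaks. The simplest
example is a saddle of index three together with its orientifold image.

Ridges trap branes whenever $0<\kappa<2$. To see this, fix $\kappa'$ with
$\kappa<\kappa'<2$. At a peak the Hessian $\partial_\alpha^2\cV$ has eigenvalues
$2(1+\lambda_i)\geq4$. A function $F$ on a convex set with Hessian at least
$m>0$ obeys $|dF|^2\geq2m(F-\min F)$. Also
$|\partial\cV|^2\geq\frac14(1-O(|z|))\,|\partial_\alpha\cV|^2$. On a small enough
box we therefore have $|\partial\cV|^2\geq\kappa'(\cV-\psi)$, or
\begin{equation}
P_\kappa+\kappa c\ \geq\ (\kappa'-\kappa)(\cV-\psi)+\kappa\,(c-\psi)\ \geq\ 0\,.
\end{equation}
If the left side vanishes, then $\cV=\psi=c$. Such a point minimizes $\cV$ in
$\alpha$ and maximizes $\psi$ in $\beta$, so it lies in $Z_c$. Covering a ridge
$R\subset Z_c$ by finitely many boxes, we obtain a compact $\sigma$-invariant
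neighborhood $\cK$ of $R$ with
\begin{equation}
P_\kappa=-\kappa c\ \ \hbox{on}\ R\,,\qquad
P_\kappa>-\kappa c\ \ \hbox{on}\ \cK\setminus R\,.
\label{Trap}
\end{equation}
The neighborhood can be taken arbitrarily small, and one choice serves for all
$\kappa$ in a given compact subinterval of $(0,2)$.

\subsection{Ridges from three-cycles}

Let $\cN$ be the space of $\sigma$-odd classes in $H^3(M,\RR)$ that have
compactly supported representatives, and define
\begin{equation}
b\equiv\dim\cN\,.
\end{equation}
The key topological fact is that
\begin{equation}
\cV\ \hbox{has at least $b$ pairwise disjoint ridges.}
\label{RidgeBound}
\end{equation}
The idea is to follow the regions $\{\cV>c\}$ as $c$ decreases. A nonzero class
in $\cN$ vanishes on this region for large $c$, and does not vanish for very
negative $c$. It must first appear at some finite level, and this can happen
only at a ridge. Appendix \ref{RidgeApp} gives the proof.

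In Appendix \ref{HodgeApp} we show that
\begin{equation}
b\ \geq\ \max\Big(2\,,\ 2h^{2,1}_-(X)+2-\sum_ab_1(D_a)\Big)\,.
\label{bBound}
\end{equation}
The rigid divisors used for moduli stabilization have $h^{0,1}(D_a)=0$, and
hence $b_1(D_a)=0$. For these, $b\geq2h^{2,1}_-+2$.

\subsection{Vacua at finite volume}
\label{MainSec}

Fix a compact interval ${\cal I}\subset(\frac12,\frac32)$ of values of $r$,
which we may enlarge to contain $r=1$. Then $\kappa=3-2r$ lies in a compact
subinterval of $(0,2)$. Take disjoint ridges $R_1,\ldots,R_b$ and disjoint
neighborhoods $\cK_j$ that obey (\ref{Trap}). Assign brane $I$ to the ridge
$R_{j_I}$, and consider the region $\cK_{j_1}\times\cdots\times\cK_{j_N}$.

On the boundary of this region, $\sum_IP_\kappa(Y_I)$ exceeds its minimum by a
positive amount that can be chosen independent of $r\in{\cal I}$. For large $L$
the error term in (\ref{veff}) cannot close this gap, so $v_{\rm eff}$ attains
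its minimum only in the interior. As $v_{\rm eff}$ was obtained by minimizing
over the K\"ahler moduli, this is a metastable vacuum of the full potential.

The same region contains a supersymmetric vacuum of the theory with $E=0$. Use
the Riemannian metric $2g_{i\bar\jmath}\,dz^id\bar z^{\bar\jmath}$ for each
brane, so that $|\partial F|^2=\frac12|\nabla F|^2$ for real $F$. On a ridge the
Hessian of $\cV$ has eigenvalues $1\pm\lambda_i$, none of which lies in $(0,2)$.
We may choose the $\cK_j$ so small that no eigenvalue lies in
$[\frac12,\frac32]$ anywhere on them. By (\ref{Vtilde}) and (\ref{Trap}) with
$\kappa=1$, the auxiliary function
$\frac12|\nabla\widetilde\cV|^2-\widetilde\cV$ has an interior minimum for large
$L$. At that point
\begin{equation}
\big({\rm Hess}\,\widetilde\cV-1\big)\nabla\widetilde\cV=0\,.
\end{equation}
The matrix is invertible for large $L$, so $\nabla\widetilde\cV=0$ and all the
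F-terms vanish exactly.

Assignments with different numbers of branes on the ridges give inequivalent
vacua, because the $\cK_j$ are disjoint and $\sigma$-invariant. We have proved
the following.

\medskip\noindent{\bf Theorem.} \emph{Consider the potential (\ref{V}) for any
number of K\"ahler moduli and any number $N$ of D3-branes, under assumptions (i)
and (ii). Let ${\cal I}\subset(\frac12,\frac32)$ be a compact interval. For all
sufficiently small $W_0$:}
\begin{itemize}
\item[(a)] \emph{For $E=0$ there are at least $\binom{N+b-1}{N}$ inequivalent
supersymmetric anti-de Sitter vacua.}
\item[(b)] \emph{For every $r\in{\cal I}$ there are at least $\binom{N+b-1}{N}$
inequivalent metastable vacua, with energies
$V=3m_0^2\,\big(r-1+O(1/L)\big)$.}
\end{itemize}
\emph{Here $b\geq2$ always, and $b\geq2h^{2,1}_-(X)+2$ if the divisors are
rigid.}
\medskip

For fixed $1<r<\frac32$ and small $W_0$, the vacua in (b) are all de Sitter at
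once. The minimum of $V$ on each region is continuous in $r$, so any one of them
can also be given an arbitrarily small positive energy. If the ridges consist of
nondegenerate critical points, all $2h^{1,1}+6N$ scalars are massive, and the
light masses are given by (\ref{Mass}).

The proof used only the smooth expansions (\ref{Lambda}), (\ref{Gamma}) and
(\ref{Blocks}), the positivity of $C_{ab}$ and $\cV_{i\bar\jmath}$, and the
$\sigma$-invariance and logarithmic poles of $\cV$. The theorem therefore
survives any correction to $K$ or $W$ that preserves these properties, even if
the metric seen by the branes is no longer Ricci-flat. For example, one may add
finitely many instantons on further divisors $D'$ with $\nu'(J_*)>1$. Each adds
to $W$ a term $e^{-\nu'L/2}$ times a locally holomorphic function of $(q,Y)$,
and this changes $\Gamma$ by an amount that vanishes to all orders in $1/L$.

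\section{Examples}
\label{ExampleSec}

\subsection{A product of tori}

The bound (\ref{RidgeBound}) does not require $b_1(X)=0$, and a torus shows that
it can be saturated. Let $X$ be a product of three rectangular two-tori, with
$\sigma=-1$ and $D_a=\{z_a=0\}$. We use this only as a solvable geometry, and do
not ask whether these divisors generate a superpotential. Now $\cV$ is a
positive linear combination of the three Green's functions
\begin{equation}
G(z_a)=-\log|\theta_1(z_a|\tau_a)|^2
+\frac{2\pi\,({\rm Im}\,z_a)^2}{{\rm Im}\,\tau_a}\,.
\end{equation}
On a punctured torus, the classes with compactly supported representatives make
up $H^1$, which is two-dimensional and odd. The K\"unneth formula then gives
$b=8$.

The Green's function of a rectangular torus has exactly three critical points,
the half-periods (see \cite{LinWang}). There are thus $27$ supersymmetric
positions. One half-period in each factor is the strict minimum of $G$, and a
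point with any coordinate at that minimum is not a peak. This leaves at most $8$
peaks, and by (\ref{RidgeBound}) there are exactly $8$.

For $\tau=i$ one has $G_{z\bar z}=\pi$ and $G_{zz}=\wp(z)$, so that
$\lambda=|\wp|/\pi$. The two saddles $z=\frac12$ and $z=\frac i2$ have
\begin{equation}
\lambda=\frac{\Gamma(1/4)^4}{8\pi^2}\approx2.19\,,
\end{equation}
where $\Gamma$ is here Euler's function. At zero vacuum energy the squared
masses are then about $2.6\,m_0^2$ and $7.0\,m_0^2$.

\subsection{The tip of the deformed conifold}

The result of \S\ref{OneSec} is local, so it also decides which of the tip vacua
of \cite{DMSU} survive uplifting. We take the antibrane to lie in a different
throat. Near the tip of $\sum_A(z^A)^2=\epsilon^2$,
\begin{equation}
\cV=\zeta+\bar\zeta+k_1\Big(\sum_A|z^A|^2-\epsilon^2\Big)+{\rm const}+\ldots\,,
\end{equation}
with a positive constant $k_1\propto\epsilon^{4/3}$. An $SO(4)$ rotation brings
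any point of the tip to $z^1=\epsilon$, where $z^j$ with $j=2,3,4$ are good
coordinates. To second order,
$\sum_A|z^A|^2-\epsilon^2=\sum_j\big(|z^j|^2-{\rm Re}\,(z^j)^2\big)$. At a
supersymmetric vacuum the $\lambda_i$ are therefore the singular values of
\begin{equation}
\delta_{jk}-k_1^{-1}\,\partial_j\partial_k\zeta\,.
\label{TipMatrix}
\end{equation}
Suppose the vacuum is a nondegenerate minimum of $|f|$ restricted to the $S^3$,
where the $z^j$ are real. Then ${\rm Re}\,\partial_j\partial_k\zeta$ is negative
definite, so the hermitian part of (\ref{TipMatrix}) exceeds the identity and
all $\lambda_i>1$. Such a vacuum is stable after uplifting, for any embedding
$f$.

For the Kuperstein embedding $f=z^1-\mu$, the tip vacua are $z^1=\pm\epsilon$
\cite{DMSU,BrownDeWolfe}, and at each of them the three singular values are
equal:
\begin{equation}
\lambda_\pm=\Big|1+\frac{1}{nk_1\epsilon\,(\pm\mu-\epsilon)}\Big|\,.
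\end{equation}
Take $\mu>\epsilon$ real. At zero vacuum energy, the pole nearer to the D7-brane
always has positive squared masses. The far pole has them if and only if
$2nk_1\epsilon(\mu+\epsilon)<1$.

\section{Conclusions}
\label{ConclusionSec}

We have extended the D3-brane vacuum condition of \cite{DMSU} to any number of
K\"ahler moduli and branes, and have shown that on a compact space it has
solutions that remain stable after uplifting. At zero vacuum energy, stability
requires each brane fermion to be heavier than the gravitino, up to $1/L$
corrections. This looks like a condition on the unknown Calabi-Yau metric, but
it is equivalent to a condition on a Morse index, and so topology can guarantee
it. With rigid divisors there are at least $2h^{2,1}_-+2$ metastable positions
for each brane.

These are results about the effective potential (\ref{V}). They rely on the
sequestered form of the antibrane energy, and they do not address the
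ten-dimensional consistency of the KKLT scenario (see e.g.\ \cite{GHJ}) or the
lifetimes of the vacua. We have not included the additional open strings that
become light when a D3-brane meets another brane or an orientifold plane.
Finally, how small $W_0$ must be depends on the geometry and on $N$. For the
Hodge numbers of \cite{Million} one has $2h^{2,1}_-+2=24$, but we have not shown
that those examples lie in the regime of the theorem. Deciding this, and finding
the $\lambda_i$ in a given model, would require an approximation to the
Ricci-flat K\"ahler potential (\ref{cV}).

\appendix

\section{Proof of the ridge bound}
\label{RidgeApp}

Here we prove (\ref{RidgeBound}). Cohomology has real coefficients, and
$M_c\equiv\{\cV>c\}\subset M$. The argument combines the minimax principle with
the description of critical points by local cohomology \cite{KS}.

\subsubsection*{Behavior near the divisors}

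By assumption (ii), near any point of $D$ there are coordinates with
$D=\{z_1\cdots z_k=0\}$ and
\begin{equation}
\cV=-\frac{1}{2\pi}\sum_{i\leq k}t^{a_i}\log|z_i|^2+\hbox{smooth}\,.
\end{equation}
Using a partition of unity, give $M$ an auxiliary metric that is locally
comparable to $\sum_{i\leq k}|dz_i/z_i|^2+\sum_{i>k}|dz_i|^2$. This metric is
complete. Since $z_1\partial_1\cV\to-t^{a_1}/2\pi\neq0$ as $z_1\to0$, the norm
$|d\cV|$ is bounded away from zero outside a compact subset of $M$, whatever the
signs of the $t^a$. In particular each $Z_c$ is compact.

Let $O$ be an open neighborhood of $Z_c$. We claim that for some $\delta>0$,
\begin{equation}
\hbox{a class in $H^3(M)$ that vanishes on $M_c\cup O$ vanishes on
$M_{c-\delta}$\,.}
\label{Deform}
\end{equation}
Choose $s>0$ so that $O$ contains all points within distance $2s$ of $Z_c$. By
the previous paragraph, there are $m,\delta>0$ such that $|d\cV|\geq m$ wherever
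$|\cV-c|\leq\delta$ and the distance to $Z_c$ is at least $s$. Decrease $\delta$
until $\delta<sm^2/\sqrt{1+m^2}$. Now flow for a time $s$ along the complete
vector field $\nabla\cV/\sqrt{1+|\nabla\cV|^2}$, whose speed is less than one. A
trajectory that starts in $M_{c-\delta}$ and ends outside $O$ stays at distance
at least $s$ from $Z_c$. As long as it is outside $M_c$, the value of $\cV$
grows at a rate of at least $m^2/\sqrt{1+m^2}$, so the trajectory must end in
$M_c$. The inclusion of $M_{c-\delta}$ in $M$ is therefore homotopic to a map
into $M_c\cup O$, which proves (\ref{Deform}). If $Z_c$ is empty, the argument
applies with $O$ empty.

\subsubsection*{Local cohomology at a critical point}

Let $\cH^j$ be the restriction to $Z_c$ of the sheaf associated with
$O\mapsto H^j(O,O\cap M_c)$. We compute its stalk at $p\in Z_c$. By the Morse
lemma with parameters, a $\beta$-dependent change of the coordinates $\alpha$
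brings $\cV$ to the form
\begin{equation}
\cV=\psi(\beta)+|\alpha|^2\,,
\end{equation}
with $\psi$ as in (\ref{psi}). A basis of neighborhoods of $p$ is given by the
boxes $O=\Delta\times\cB$, where $\Delta=\{|\alpha|<\ell\}$ and $\cB$ is a ball
on which $|\psi-c|<\ell^2/4$. Put $\cB^+=\cB\cap\{\psi>c\}$ and
$\Delta^*=\Delta\setminus\{0\}$. Then
\begin{equation}
O\cap M_c=O_1\cup(\Delta\times\cB^+)\,,\qquad
O_1\equiv(\Delta^*\times\cB)\cap M_c\,.
\end{equation}
The open sets $O_1\subset\Delta^*\times\cB$ both retract radially onto
$\{|\alpha|=3\ell/4\}\times\cB$, and they have the same intersection with
$\Delta\times\cB^+$. By the Mayer-Vietoris sequence, replacing $O_1$ by
$\Delta^*\times\cB$ does not change the cohomology of the union. Hence
\begin{equation}
H^j(O,O\cap M_c)=H^j\big((\Delta,\Delta^*)\times(\cB,\cB^+)\big)
=H^{j-3}(\cB,\cB^+)\,.
\end{equation}
It follows that $\cH^j=0$ for $j<3$. The group $H^0(\cB,\cB^+)$ is $\RR$ if
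$\cB^+$ is empty, and zero otherwise. So the stalk of $\cH^3$ is $\RR$ at a peak
and zero at every other point, which shows that being a peak is independent of
coordinates.

When $\cB^+$ is empty, the generator of $H^3(\Delta,\Delta^*)$ restricts to a
generator of the stalk at every point of $Z_c\cap O$. The peaks thus form an
open subset of $Z_c$, on which $\cH^3$ is locally constant. Consequently
\emph{the support of any section of $\cH^3$ is open and closed in $Z_c$, and
consists of peaks.}

Because $Z_c$ is compact, there is a standard local-to-global spectral sequence
(\cite{KS}, Chapter II),
\begin{equation}
H^i(Z_c,\cH^j)\ \Longrightarrow\ \varinjlim_{O\supset Z_c}H^{i+j}(O,O\cap M_c)\,.
\end{equation}
The rows with $j<3$ vanish, so
\begin{equation}
\varinjlim_{O\supset Z_c}H^3(O,O\cap M_c)=H^0(Z_c,\cH^3)\,.
\label{LocalGlobal}
\end{equation}

\subsubsection*{Counting}

Let $\cN_c\subset\cN$ be the subspace of classes that vanish on $M_c$. It grows
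with $c$. It equals $\cN$ for large $c$, because the classes have compactly
supported representatives. It is zero for very negative $c$, because $H_3(M)$ is
spanned by finitely many compact cycles. Finally
$\cN_c=\bigcap_{c'>c}\cN_{c'}$, because any cycle in $M_c$ lies in some $M_{c'}$
with $c'>c$. Setting $\cN_{<c}=\bigcup_{c'<c}\cN_{c'}$, we conclude that the
jumps $d_c=\dim\cN_c-\dim\cN_{<c}$ add up to $b$. It suffices to find $d_c$
disjoint ridges in $Z_c$.

Write $d=d_c$, and choose $\varphi_1,\ldots,\varphi_d\in\cN_c$ that are
independent modulo $\cN_{<c}$. Each lifts to a class in $H^3(M,M_c)$, and by
projection we can take the lifts to be $\sigma$-odd. The lifts define odd
sections $s_1,\ldots,s_d$ of $\cH^3$. These sections are linearly independent.
Indeed, if a combination of them vanishes, then by (\ref{LocalGlobal}) the same
combination of the lifts vanishes in $H^3(O,O\cap M_c)=H^3(M_c\cup O,M_c)$ for
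some $O\supset Z_c$. That combination of the $\varphi_i$ then vanishes on
$M_c\cup O$, and lies in $\cN_{<c}$ by (\ref{Deform}). So the combination is
trivial.

The stalks have dimension at most one. After a change of basis we can therefore
find points $p_1,\ldots,p_d\in Z_c$ such that $s_i(p_j)\neq0$ exactly when
$i=j$. Define
\begin{equation}
R_i={\rm supp}\,s_i\setminus\bigcup_{j\neq i}{\rm supp}\,s_j\,.
\end{equation}
These sets are disjoint and $\sigma$-invariant, they are open and closed in the
compact set $Z_c$, and they consist of peaks. Each is nonempty, since
$p_i\in R_i$. They are the required ridges.

\section{Three-forms supported away from the divisors}
\label{HodgeApp}

Here we prove (\ref{bBound}). Let ${\cal R}$ be the kernel of the restriction
map $H^3(X)\to\bigoplus_aH^3(D_a)$. We use the following theorem of Deligne
(\cite{Deligne}, Proposition 8.2.7). If $\tilde D\to D\to X$ are morphisms of
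complex algebraic varieties, with $X$ smooth, $D$ proper, $\tilde D$ smooth and
proper, and $\tilde D\to D$ surjective, then the maps $H^*(X)\to H^*(D)$ and
$H^*(X)\to H^*(\tilde D)$ have the same kernel.

Take $\tilde D$ to be the disjoint union of the $D_a$. The exact sequence
$H^3_c(M)\to H^3(X)\to H^3(D)$ then shows that every class in ${\cal R}$ has a
representative with compact support in $M$.

Since $b_1(X)=0$, all of $H^3(X)$ is primitive, and the Hodge star acts as a
scalar on each $H^{p,3-p}(X)$. Restriction preserves Hodge type, so ${\cal R}$
is preserved by the Hodge star. Suppose that $\varphi\in{\cal R}$ is exact on
$M$. The class $*\varphi$ has a representative with compact support in $M$, so
$\int_X\varphi\wedge*\varphi=0$, and $\varphi=0$. Restriction to $M$ therefore
embeds the $\sigma$-odd part ${\cal R}_-$ in $\cN$.

The odd part of $H^3(X)$ has dimension $2h^{2,1}_-+2$, and $b_3(D_a)=b_1(D_a)$
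by Poincar\'e duality. Hence $\dim{\cal R}_-\geq2h^{2,1}_-+2-\sum_ab_1(D_a)$.
Moreover $\Omega$ vanishes on every complex surface, so ${\cal R}_-$ always
contains the independent classes ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$. This
establishes (\ref{bBound}).

\end{document}
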